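# Optimal Tree Embedding in High Dimensions with Polylogarithmic Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goranci, Jiang, Kiss, Kong, Qian and Szilagyi embed $n$ points of Euclidean $\mathbb R^d$ into a 2-HST with distortion $O_\epsilon(\log n)$. They use $\tilde O(n^\epsilon+d)$ time per update, or $\tilde O(n^{1+\epsilon})$ total space in the massively parallel (MPC) model, and they leave the tight tradeoff open. We show that no tradeoff is needed. We maintain a 2-HST with the optimal distortion $O(\log n)$ in $O((d+\log n)\log^2 n)$ amortized update time, for any aspect ratio and in $\ell_p$ for every fixed $1\le p<\infty$. In Euclidean space we also compute such a tree in $O(1)$ MPC rounds with $\tilde O(nd)$ total space. For polynomial aspect ratio, the update time can be made worst-case by moving subtrees. We prove that this is impossible if the tree changes only at its leaves. As applications, we obtain $O(\log n)$-approximations for dynamic earth mover's distance, matching and $k$-median with $\tilde O(d)$ update time.

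## 1 Introduction

A probabilistic tree embedding replaces a metric on $n$ points by a random tree that shortens no distance and stretches each distance by a small factor in expectation. Following Bartal [Bar96], Fakcharoenphol, Rao and Talwar (FRT) [FRT04] proved that this factor, the *distortion*, can always be made $O(\log n)$. This is optimal already in the plane [AKPW95]. Their trees are hierarchically separated (2-HSTs), and many matching and clustering problems are easy on such trees.

For points in $\mathbb R^d$ the input has size only $nd$, so we cannot afford to inspect all pairs. A randomly shifted quadtree is fast, easy to update and easy to parallelize [Ind04], but even after dimension reduction it guarantees only distortion $O(\log^2 n)$. Goranci et al. [GJK+26] reached logarithmic distortion in the dynamic and MPC models by simulating FRT with geometric hashing. Their simulation costs a factor $n^\epsilon$ in time or space and a factor $\mathrm{poly}(1/\epsilon)$ in distortion. We remove both factors.

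### 1.1 Our Results

**Dynamic Tree Embedding in $\mathbb R^d$.** Our main result has optimal distortion, and its update time is within a polylogarithmic factor of the time to read a point. As in [GJK+26], the adversary is oblivious.

**Theorem 1.1** (Dynamic tree embedding; see Theorem 4.1). *A 2-HST embedding with distortion $O(\log n)$ of at most $n$ points in Euclidean $\mathbb R^d$ can be maintained under insertions and deletions in $O((d+\log n)\log^2 n)$ amortized time. An update causes amortized $O(\log n)$ insertions and deletions of leaves.*

No bound on the aspect ratio $\Delta$ is needed. The time bound and non-contraction hold on every execution. The same algorithm has distortion $O(p\log n)$ in $\ell_p$. The table compares the known bounds for $d,\Delta\le\mathrm{poly}(n)$.

| Reference | Distortion | Update time | 2-HST |
|---|---|---|---|
| [Ind04] with [JL84] | $O(\log^2 n)$ | $\tilde O(d)$ | yes |
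| [JWZ24] | $\log n\cdot\mathrm{poly}(\log\log n)$ | $\tilde O(d)$ | no |
| [GJK+26] | $\mathrm{poly}(1/\epsilon)\cdot\log n$ | $\tilde O(n^\epsilon+d)$ | yes |
| This paper | $O(\log n)$ | $\tilde O(d)$ | yes |

**Worst-Case Update Time.** Whether amortization can be removed depends on how the tree is allowed to change.

**Theorem 1.2** (Worst-case time; see Theorem 4.2). *For polynomial aspect ratio, an explicit 2-HST with distortion $O(\log n)$ can be maintained in $\tilde O(d)$ worst-case update time, using leaf operations and subtree moves. At each time it is non-contracting with high probability. With $\tilde O(d^2)$ worst-case time it is always non-contracting.*

**Theorem 1.3** (Leaf operations do not suffice; see Theorem 5.1). *An algorithm that changes its HST only by at most $\sqrt n$ leaf operations per update has distortion $\Omega(\log^{3/2}n/\sqrt{\log\log n})$ on Euclidean inputs of polynomial aspect ratio.*

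**Applications of Dynamic Tree Embedding.** The tree algorithms of [GJK+26] accept leaf operations. Hence the term $n^\epsilon$ disappears from all four of their dynamic applications.

**Corollary 1.4** (see Corollary 6.1). *For polynomial aspect ratio, expected $O(\log n)$-approximations to Euclidean $k$-median, bipartite matching, general matching and the geometric transport cost can be maintained in $\tilde O(d)$ amortized update time.*

**MPC Tree Embeddings.** The previous constant-round algorithms have either distortion $\tilde O(\log^{3/2}n)$ with near-linear space [AAHKZ23], or distortion $O_\epsilon(\log n)$ with space $\tilde O(n^{1+\epsilon})$ [GJK+26]. We achieve the better of the two bounds in both measures.

**Theorem 1.5** (MPC tree embedding; see Theorem 4.3). *With local memory $s\ge\mathrm{polylog}(nd)$, a 2-HST embedding with distortion $O(\log n)$ of $n$ points in Euclidean $\mathbb R^d$ can be computed in $O(\log_s(nd))$ rounds and $\tilde O(nd)$ total space.*

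### 1.2 Technical Contributions

**Tree Embedding via Routes.** FRT assigns a point to the first center, in a random order, that lies within a random radius. Finding this center is a range search, which is the source of the factor $n^\epsilon$ in [GJK+26]. We perform no range search. Each point receives a short list of candidate centers, its *route*, and applies the FRT rule to this list only. Two points then pay $O(1)$ times their distance for each shared candidate. They also pay, once, the distance to the last shared candidate (Lemma 3.1). Neither term depends on the number of scales.

#### 1.2.1 Proof Overview: Constructing Routes

The first candidate is the coordinate-wise median $a$ of the points. Each point $x$ samples a coordinate $j$ with probability proportional to $|x_j-a_j|^p$, using shared randomness. It goes to the bucket named by $j$ and the sign of $x_j-a_j$, and we recurse in each bucket.

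Since $a$ is the median, every bucket has at most half of the points. Two points $x,y$ are separated with probability at most $p\|x-y\|_p/\|x-a\|_p$, and separation costs $O(\|x-a\|_p)$. So each of the $\log_2 n$ recursion levels contributes $O(p)$ to the distortion.

#### 1.2.2 Proof Overview: Implementations

An outdated median gives the same separation bound and only worsens the balance. Standard partial rebuilding [Ove83] therefore gives Theorem 1.1.

For Theorem 1.2 we rebuild in the background on a random schedule. We pass from the old HST to the new one through their common refinement, which costs a constant factor. Points that the background process has not reached are embedded by a grid. This happens too rarely to affect the expectation.

The median recursion is sequential, so in MPC we use different routes. We cut the point set by random hyperplanes and record the point of smallest random rank in the current cell. The rate at which this point changes equals its distance in a suitable projection. Thus the same harmonic sum bounds both terms of Lemma 3.1.

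### 1.3 Related Work

The random-radius rule is from [CKR04, FRT04]. Centering at the coordinate-wise median and then applying the Mazur map is due to Kush, Nikolov and Tang [KNT21]. They used it for average-distortion embeddings and near neighbor search in $\ell_p$. Our hash combines their idea with correlated sampling by exponential clocks (see [BNS13]).

Our MPC routes combine random cut trees (see [GMRS16]) with least-element lists [Coh97]. Their analysis is close in spirit to the data-dependent quadtree of Chen, Jayaram, Levi and Waingarten [CJLW22], made dynamic in [JWZ24]. That tree is not an HST, and its distortion has extra $\log\log$ factors.

Recently, Bhore et al. [BFOSS26] gave MPC tree embeddings for doubling metrics. Krauthgamer, Petruschka and Petruschka [KPP26] gave fast single-scale decompositions of $\ell_2$ and $\ell_\infty$. Applying their $\ell_2$ decomposition at every scale yields distortion $\tilde O(\log^{3/2}n)$. For dynamic Euclidean clustering, [BCF+25] gives an incomparable $\mathrm{poly}(1/\epsilon)$-approximation with update time growing as $k^\epsilon$. Our lower bound zooms in on a random location, as does the online lower bound for general metrics in [BFU20].

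## 2 Preliminaries

**Notations.** Write $[n]=\{1,\dots,n\}$, $H_n=\sum_{j\le n}1/j$ and $(z)_+=\max\{z,0\}$. The dataset $P$ consists of at most $n$ distinct points of a metric space $(V,\mathrm{dist})$, where $n\ge2$. The notation $\tilde O$ hides factors polylogarithmic in $n$ and $d$, and also in $\Delta$ when the aspect ratio is assumed bounded.

**Tree Embedding.** A *labeling* gives each $x\in P$ a label $\ell_i(x)$ for every $i\in\mathbb Z$. All points have the same label for large $i$, and distinct points differ at some $i$.

A level-$i$ node is a class of points whose labels agree at all levels $j\ge i$. It is joined to its level-$(i+1)$ parent by an edge of length $2^i$. This defines a 2-HST $T$, which has $O(|P|)$ nodes after unary paths are contracted. If $\mathrm{lv}(x,y)$ is the largest $i$ with $\ell_i(x)\ne\ell_i(y)$, then
$$\mathrm{dist}_T(x,y)=4\cdot2^{\mathrm{lv}(x,y)}.$$

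The tree is *dominating* if $\mathrm{dist}_T\ge\mathrm{dist}$. A sufficient condition, as one sees by taking $i=\mathrm{lv}(x,y)+1$, is
$$\ell_i(x)=\ell_i(y)\ \Longrightarrow\ \mathrm{dist}(x,y)\le2^{i+1}.\tag{1}$$
A random dominating tree has *distortion* $\alpha$ if $\mathbb E\,\mathrm{dist}_T(x,y)\le\alpha\,\mathrm{dist}(x,y)$ for all $x,y\in P$.

A *leaf operation* deletes a leaf, or inserts a leaf together with a path to the existing tree. It preserves all other distances. These are the two update types of [GJK+26]. A *subtree move* attaches a node to another, possibly new, parent on the level of its old parent. Childless internal nodes are discarded.

**Assumptions and Parameters.** We work in the real RAM with unit-cost logarithms, powers and rounding, and with unit-cost uniform, exponential and Gaussian samples. An update sequence is fixed in advance and starts from the empty set. Distortion bounds hold at every fixed time.

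When we assume *aspect ratio $\Delta=2^m$*, distinct points present at the same time have distance in $(2,2^m]$, and $m$ is known. We may then reset $\ell_i(x)=x$ for $i\le0$ and use one common label for $i>m$. For a labeling that satisfies (1), this preserves (1) and increases no tree distance. Only levels $0,\dots,m+1$ need to be stored. Cutting the tree at level $0$ and doubling all lengths gives the finite 2-HST of [GJK+26], at the loss of a factor 2.

## 3 Tree Embedding via Routes

We start in a general metric space. We are given *nodes* $v$, each with an *anchor* $a_v\in V$. Each point has a *route*, which is a finite sequence of nodes, and all routes start at the same node. The route of $x$ is *complete* if its last anchor is $x$.

> **Algorithm 1: Labels from routes.**
> 1. Sample $\beta\in[1/2,1]$ uniformly, independently of the routes, and set $r_i=\beta2^i$.
> 2. Let $\ell_i(x)$ be the first node $v$ on the route of $x$ with $\mathrm{dist}(x,a_v)\le r_i$. If there is none, let $\ell_i(x)=\bot$.

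Put $D(x,y)=4\cdot2^{\mathrm{lv}(x,y)}$ for these labels, and $D(x,y)=0$ if the labels never differ. If all routes are complete, then $\bot$ never occurs and the triangle inequality gives (1). In that case Algorithm 1 defines a dominating 2-HST with $\mathrm{dist}_T=D$. Incomplete routes occur only in Section 4.2.

**Lemma 3.1.** *Fix the routes of $x$ and $y$, and let $u_1,\dots,u_b$ be their longest common prefix. Then*
$$\mathbb E_\beta D(x,y)\le 8b\cdot\mathrm{dist}(x,y)+8\cdot\mathbf 1[\text{the routes differ}]\cdot\mathrm{dist}(x,a_{u_b}).$$

### 3.1 Proof of Lemma 3.1: Distortion Analysis of Algorithm 1

Let $I_j$ be the closed interval between $\mathrm{dist}(x,a_{u_j})$ and $\mathrm{dist}(y,a_{u_j})$. Its length is at most $\mathrm{dist}(x,y)$.

Suppose that $r_i$ lies in no $I_j$. Then each $a_{u_j}$ is within distance $r_i$ of both points or of neither. So $\ell_i(x)=\ell_i(y)$ if the routes coincide, and also if $\mathrm{dist}(x,a_{u_b})\le r_i$. Since $2^i\le2r_i$, it follows that
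$$\tfrac14D(x,y)\le\sum_{j=1}^b\sum_{i\in\mathbb Z}2^i\,\mathbf 1[r_i\in I_j]+2\cdot\mathbf 1[\text{the routes differ}]\cdot\mathrm{dist}(x,a_{u_b}).$$
The radius $r_i$ is uniform on $[2^{i-1},2^i]$, and these intervals tile $(0,\infty)$. Hence $\sum_i2^i\Pr[r_i\in I_j]=2|I_j|$, and the lemma follows. ∎

### 3.2 Routes from Median Hashing

Now let $V=\mathbb R^d$ with the $\ell_p$ norm, where $1\le p<\infty$. A *seed* is a family of independent rate-one exponentials $E_c$, indexed by $c\in[d]\times\{\pm1\}$. Given an anchor $a$ and a seed, define
$$\mu_{(j,\sigma)}(x)=\big(\sigma(x_j-a_j)\big)_+^p,\qquad \varphi(x)=\arg\min_{c:\ \mu_c(x)>0}\frac{E_c}{\mu_c(x)}\quad(x\ne a),$$
and let $\varphi(a)=0$. Note that $\sum_c\mu_c(x)=\|x-a\|_p^p$.

**Lemma 3.2.**

1. *If $a$ is a coordinate-wise median of a set $S$ with $|S|\ge2$, then $\varphi$ takes each value on at most $|S|/2$ points of $S$.*
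2. *For all $a,x,y$, we have $\Pr[\varphi(x)\ne\varphi(y)]\cdot\|x-a\|_p\le p\|x-y\|_p$.*

*Proof.* A point with value $(j,\sigma)$ lies strictly on side $\sigma$ of the median in coordinate $j$. At most one point has value $0$. This proves item 1.

For item 2, translate so that $a=0$. The claim is trivial if $x$ or $y$ is $0$, so assume that neither is. Let $\mu_c^-$ and $\mu_c^+$ be the smaller and the larger of $\mu_c(x),\mu_c(y)$. If $\mu_c^->0$, then integrating over $E_c$ gives
$$\Pr[\varphi(x)=\varphi(y)=c]=\Big(\sum_{c'}\max\Big\{\frac{\mu_{c'}(x)}{\mu_c(x)},\frac{\mu_{c'}(y)}{\mu_c(y)}\Big\}\Big)^{-1}\ge\frac{\mu_c^-}{\sum_{c'}\mu_{c'}^+}.$$
Let $M=\max\{\|x\|_p,\|y\|_p\}$. Summing over $c$, we get
$$\Pr[\varphi(x)\ne\varphi(y)]\le\frac{\|\mu(x)-\mu(y)\|_1}{\sum_c\mu_c^+}\le\frac{\|\mu(x)-\mu(y)\|_1}{M^p}.$$
The segment $z(t)=(1-t)x+ty$ stays in the ball of radius $M$. By Hölder's inequality,
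$$\|\mu(x)-\mu(y)\|_1\le\int_0^1\sum_jp|z_j(t)|^{p-1}|x_j-y_j|\,dt\le pM^{p-1}\|x-y\|_p.$$
So the probability is at most $p\|x-y\|_p/M$. ∎

A *routing tree* is a rooted tree whose nodes have anchors and are marked as internal nodes or leaves. It is an auxiliary structure, distinct from the HST. Each internal node $v$ has a seed, hence a hash $\varphi_v$, and has at most one child per hash value. The route of any $x\in\mathbb R^d$ starts at the root and moves from $v$ to the child $\varphi_v(x)$ for as long as that child exists.

> **Algorithm 2: Build$(S)$.**
> 1. If $S=\emptyset$, return nothing. If $S=\{x\}$, return a leaf with anchor $x$.
> 2. Otherwise create an internal node $v$ with a new seed, anchored at a coordinate-wise median of $S$.
> 3. For each $c\in\varphi_v(S)$, let child $c$ of $v$ be Build$(S\cap\varphi_v^{-1}(c))$.

By Lemma 3.2, the points of $S$ get complete routes with at most $1+\log_2|S|$ nodes. Every internal node has at least two children, so there are fewer than $2|S|$ nodes. With linear-time selection, Build takes $O(d|S|\log(2|S|))$ time.

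Call a random routing tree *fresh* if the following holds for every depth $j$. Condition on the nodes of depth at most $j$, on their anchors and marks, and on the seeds of depth less than $j$. Then each seed of depth $j$ still has its original distribution. The output of Build is fresh.

**Lemma 3.3.** *If a fresh routing tree always has at most $L$ nodes on each route, then $\mathbb E\,D(x,y)\le8(p+1)L\|x-y\|_p$ for all $x,y\in\mathbb R^d$.*

*Proof.* The first term in Lemma 3.1 is at most $8L\|x-y\|_p$. If the routes differ, their last common node $v$ is internal and $\varphi_v(x)\ne\varphi_v(y)$.

Fix a depth $j<L$ and condition as in the definition of freshness. This determines whether both routes visit the same internal node $v$ at depth $j$, and it determines $a_v$. If they do, Lemma 3.2 bounds the conditional expectation of $\mathbf 1[\varphi_v(x)\ne\varphi_v(y)]\cdot\|x-a_v\|_p$ by $p\|x-y\|_p$. Summing over $j$ bounds the expectation of the second term by $8pL\|x-y\|_p$. ∎

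## 4 Dynamic and MPC Implementations of Algorithm 1

**Theorem 4.1.** *Let $1\le p<\infty$. An explicit dominating 2-HST, with unary paths contracted, can be maintained for $P\subset\ell_p^d$ under insertions and deletions, with distortion $O(p\log|P|)$. On every execution, the first $t$ updates take $O(t(d+\log n)\log^2n)$ time and cause $O(t\log n)$ leaf operations.*

**Theorem 4.2.** *Let $1\le p<\infty$ and assume aspect ratio $\Delta$. An explicit dominating 2-HST with distortion $O(p\log n)$ can be maintained by leaf operations and subtree moves, so that every update takes $\tilde O(d^2)$ time on every execution. For $p=2$ and any constant $C$, the time drops to $\tilde O(d)$ if domination at each time is required only with probability $1-n^{-C}$.*

**Theorem 4.3.** *Let $n$ points of $\ell_2^d$ be distributed over machines with $s\ge\log^C(nd)$ words each, for a sufficiently large constant $C$. There is an MPC algorithm that outputs the run-length encoded labels of a dominating 2-HST with distortion $O(\log n)$. With high probability it uses $O(\log_s(nd))$ rounds and $\tilde O(nd)$ total space.*

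*Remark.* For $d\ge2$ and $p>\log_2d$, including $p=\infty$, the $\ell_p$ norm is within a factor 2 of the $\ell_{\log_2d}$ norm. So the distortion in Theorems 4.1 and 4.2 is also $O(\log d\log n)$. We do not know whether $O(\log n)$ is achievable this fast in $\ell_\infty$.

### 4.1 Proof of Theorem 4.1: Dynamic Implementation

We sample $\beta$ once and maintain a routing tree. Let $P_v$ be the set of current points whose route visits $v$. Each node stores $n_v$, the size of $P_v$ when $v$ was created. It also stores a counter $c_v$ of the later updates whose route visited $v$.

**Updates.** To insert or delete $x$, we follow its route and increment the counters. At the first node with $c_v\ge n_v/4$, we replace its subtree by Build$(P_v)$, where $P_v$ reflects the update. A leaf always meets this condition when it is reached. If no node meets it, then $x$ is being inserted into an empty bucket or an empty tree, and we create a leaf for it. All points of $P$ keep complete routes.

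**Depth.** After each update, every node satisfies
$$c_v<n_v/4.\tag{2}$$
A child $u$ of $v$ is created together with $v$ or during the lifetime of $v$. By Lemma 3.2,
$$n_u\le n_v/2+c_v\le\tfrac34n_v.$$
Also $|P_v|\ge n_v-c_v>\frac34n_v$, so no node is empty and the root has $n_v<\frac43|P|$. Internal nodes have $n_v\ge2$. A route with $b\ge1$ internal nodes therefore satisfies $2\le(3/4)^{b-1}\cdot\frac43|P|$. Hence the depth is at most $\log_{4/3}|P|$.

**Distortion.** The *address* of a node is the sequence of hash values leading to it. Draw in advance an independent seed for every pair of a time and an address. A node uses the seed of its creation time and its address.

A node is created or removed only if an ancestor is rebuilt, its own counter triggers, or its bucket becomes nonempty. These events depend only on the history of its ancestors and on which updates are routed to its address. By induction on $j$, the update sequence and the seeds with addresses of length less than $j$ determine all depth-$j$ nodes at all times. This includes their creation times, anchors and marks.

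So the routing tree at any fixed time is fresh, and Lemma 3.3 gives distortion $O(p\log|P|)$.

**Maintaining the HST.** As $i$ decreases, $\ell_i(x)$ moves forward along the route of $x$. Read from high levels to low, the labels of $x$ thus form a string with $O(\log n)$ runs. We compute it in $O(d\log n)$ time. Two such strings can be compared, and their common prefix found, in $O(\log n)$ time.

The contracted HST is the compressed trie of these strings. We keep all its nodes in a balanced search tree, ordered lexicographically by their strings, with prefixes first.

To insert $x$, let $\omega$ be the longer of its common prefixes with its two neighbors in this order. If $\omega$ is not yet stored, its successor is the highest trie node extending $\omega$, and we create $\omega$ directly above that node. We then attach $x$ to $\omega$. To delete $x$, we remove its leaf and contract its parent if the parent becomes unary. Each of these operations takes $O(\log^2n)$ time.

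**Run Time Analysis.** Rebuilding at $v$ changes the routes of $P_v$ only. We delete these leaves from the HST and reinsert them. Including Build, this costs $O(d\log n+\log^2n)$ per point.

At that moment $|P_v|\le n_v+c_v\le5c_v$, and the counter $c_v$ is then discarded. Each update increments $O(\log n)$ counters. So the rebuilds in the first $t$ updates involve $O(t\log n)$ points in total. ∎

### 4.2 Proof of Theorem 4.2: Worst-Case Implementation

Let $\Delta=2^m$. We first define an HST for an outdated routing tree. We then show how to move between two HSTs, and finally we schedule the work.

**Fallback Labels.** For $i\in[m]$, let $g_i(x)$ be the cell of $x$ in a randomly shifted grid of side $2^i/d^{1/p}$. These labels satisfy (1). Since $\|z\|_1\le d^{1-1/p}\|z\|_p$, they also satisfy
$$\Pr[g_i(x)\ne g_i(y)]\le\kappa\,\mathrm{dist}(x,y)/2^i\tag{3}$$
with $\kappa=d$.

For the faster Euclidean variant, first apply a Gaussian Johnson–Lindenstrauss map [JL84] to dimension $O(C\log n)$, and take the grids there. This map does not increase distances in expectation, so (3) holds with $\kappa=O(C\log n)$. With probability $1-n^{-C}$ it shrinks no current distance by more than a factor 2, and then (1) holds.

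It thus suffices to achieve update time $\tilde O(\kappa d)$.

For a routing tree $R$, let $T(R)$ be the HST on the current points obtained from Algorithm 1 by replacing each label $\ell_i(x)=\bot$ with $g_i(x)$. If $R$ is empty, all labels come from the grids. Write $D_R$ for the quantity $D$ defined by $R$, with $D_R=0$ if $R$ is empty. Then
$$\mathrm{dist}_{T(R)}(x,y)\le4+D_R(x,y)+Q(x,y),\qquad Q(x,y):=4\sum_{i=1}^m2^i\,\mathbf 1[g_i(x)\ne g_i(y)].\tag{4}$$
The term $Q$ can be dropped when both routes are complete. By (3), $\mathbb E\,Q(x,y)\le4\kappa m\,\mathrm{dist}(x,y)$.

**Moving Between Two Trees.**

**Lemma 4.4.** *Let $f,f'$ be labelings that can be evaluated on any point in $\tilde O(d)$ time, with trees $T_f,T_{f'}$. Suppose we hold $T_f$ and a list $A$ containing all current points on which $f$ and $f'$ differ. Then we can transform $T_f$ into $T_{f'}$ in $O(m(|A|+1))$ steps of $\tilde O(d)$ time each, so that the current tree $T$ always satisfies*
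$$\min\{\mathrm{dist}_{T_f},\mathrm{dist}_{T_{f'}}\}\le\mathrm{dist}_T\le2\max\{\mathrm{dist}_{T_f},\mathrm{dist}_{T_{f'}}\}.$$
*Between steps, points can be inserted and deleted in $\tilde O(d)$ time. Inserted points are appended to $A$ and counted in $|A|$.*

*Proof.* Let $F_i(x)=(f_j(x))_{i\le j\le m}$, and define $F_i'(x)$ likewise. We keep the nodes of each level in a search tree by *name*. A leaf is named by its point, and the root has a fixed name. Initially, the level-$i$ ancestor of $x$ is named $(F_i(x),F_i(x))$. We make $2m$ passes.

- In the first phase, for $i=1,\dots,m$, a pass changes the level-$i$ names to $(F_i,F_i')$.
- In the second phase, for $i=m,\dots,1$, a pass changes them to $(F_i',F_i')$.

During a pass at level $i$, the nodes of level $i-1$ are leaves or have names $(F_{i-1},F'_{i-1})$. So each of them determines both the old and the new name of its parent. These two names determine the same level-$(i+1)$ name: through the first component in the first phase, and through the second component in the second phase.

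A step takes the next surviving point of $A$. It attaches the level-$(i-1)$ ancestor of this point to the parent with the new name, which is created if necessary. An insertion looks up the new names of the point from the bottom up, and creates nodes until it meets an existing one. A deletion removes the leaf and its childless ancestors.

If the old and new parent names of a node differ, then all points below it are in $A$. Hence every node has the correct parent when the pass ends.

Points below a common level-$j$ node agree on $F_j$ in the first phase and on $F_j'$ in the second. This gives the lower bound. Conversely, points that agree on both $F_j$ and $F'_j$ share their level-$j$ node, unless the current pass is at level $j$. In that case they share their level-$(j+1)$ node. This gives the upper bound. ∎

**Rebuilding with Random Budgets.** We need a bound on the work that is independent of the seeds. Let $\lambda=\lceil8\ln(3n^2\kappa m)\rceil$. Update $t$ draws an independent *budget* $w_t\in[n]$ with
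$$\Pr[w_t\ge j]=\min\{1,\lambda/j\}\quad(j\in[n]).$$
Thus $w_t\ge2$ and $\mathbb E\,w_t\le\lambda H_n$.

Define routing trees $R_0,R_1,\dots$ as in Section 4.1, with one change. Update $t$ rebuilds at the first node on its route for which the updated set satisfies $|P_v|\le w_t$. A leaf again always qualifies. Conditioned on all budgets, every $R_t$ is fresh, by the same induction as before. The counters are now used only in the analysis.

**Claim 4.5.** *For each $t$, with probability at least $1-1/(\kappa m)$, all nodes of $R_t$ satisfy (2).*

*Proof.* Each update rebuilds the whole tree with probability at least $\min\{1,\lambda/n\}$. So, except with probability $e^{-\lambda}$, all nodes of $R_t$ were created during the last $n$ updates. These updates create at most $2n^2$ nodes.

Consider one such node $v$, and condition on the history up to its creation. Each of the next $\lceil n_v/4\rceil$ updates routed through $v$ has $|P_v|\le2n_v$. Its budget is independent of the past, so it destroys $v$ with probability at least $\min\{1,\lambda/(2n_v)\}$. Hence $v$ survives that many updates with probability at most $e^{-\lambda/8}$.

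The total failure probability is at most $3n^2e^{-\lambda/8}\le1/(\kappa m)$. ∎

We store only the nodes of depth at most $\log_{4/3}n$, each with its set $P_v$. From now on $R_t$ denotes this truncation. It can be maintained on its own, because the rule at a node does not depend on its descendants, and it is still fresh.

In the event of Claim 4.5, the depth bound of Section 4.1 shows that nothing is truncated, so all points present at time $t$ have complete routes. On every execution, $R_t$ is obtained from $R_{t-1}$ in $\tilde O(dw_t)$ time, and at most $w_t$ of its points change route.

**The Schedule.** Let $W=\lceil\kappa m\lambda H_n\rceil$, $t_0=0$ and $t_1=1$. For $q\ge1$ define
$$S_q=\sum_{t_{q-1}<t\le t_q}w_t,\qquad t_{q+1}=t_q+\lceil S_q/W\rceil.$$
Every update is applied at once to the explicit HST as a leaf operation, and is logged. *Stage $q$* runs in the background during updates $t_q,\dots,t_{q+1}-1$. It starts with two copies of $R_{t_{q-1}}$ and the tree $T(R_{t_{q-1}})$, and it does the following.

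1. Advance the second copy to $R_{t_q}$. Put into $A$ all points in rebuilt subtrees and all points inserted after time $t_{q-1}$.
2. Transform the HST into $T(R_{t_q})$ by Lemma 4.4.
3. Advance the first copy to $R_{t_q}$, with the same seeds and node identifiers.

Insertions use the first copy during step 1, and the second copy after step 2. A current point outside $A$ has the same route in both routing trees, as Lemma 4.4 requires.

We have $|A|\le S_q+(t_{q+1}-t_{q-1})\le3S_q$. So the stage needs $\tilde O(dS_q)$ time. It finishes on schedule if we spend $\tilde O(dW)=\tilde O(\kappa d)$ time after each update.

**Claim 4.6.** *Fix $t$, and let $q$ satisfy $t_q\le t<t_{q+1}$. Then $\Pr[S_q>W]\le2/(\kappa m)$.*

*Proof.* Suppose $S_q>W$, and let $j$ be the smallest index such that $S_j,\dots,S_q$ all exceed $W$. Then $t_{j-1}=t_j-1$, and
$$t-t_j+1\le\sum_{i=j}^q\lceil S_i/W\rceil\le\frac2W\sum_{i=j}^qS_i\le\frac2W\,(w_{t_j}+\dots+w_t).$$
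So some window of updates ending at $t$ has average budget at least $W/2$. The averages of $w_t,w_{t-1},\dots$ form a backward martingale. By Doob's maximal inequality, this event has probability at most $2\,\mathbb E\,w_t/W\le2/(\kappa m)$. ∎

**Concluding Theorem 4.2.** Domination follows from (1) and Lemma 4.4. For the distortion, fix a time $t$ and current points $x\ne y$, and let $q$ be as in Claim 4.6.

Let $\mathcal B$ be the event that $S_q>W$ or that the event of Claim 4.5 fails. It has probability at most $3/(\kappa m)$ and is independent of the fallback labels. Outside $\mathcal B$ we have $t=t_q=t_{q+1}-1$. The maintained tree is then $T(R_t)$, and all routes are complete. By (4) and Lemma 4.4, on every execution
$$\mathrm{dist}_T(x,y)\le2\Big(4+D_{R_{t_{q-1}}}(x,y)+D_{R_{t_q}}(x,y)+\mathbf 1_{\mathcal B}\,Q(x,y)\Big).$$

The times $t_{q-1}$ and $t_q$ depend only on the budgets. Conditioning on the budgets, Lemma 3.3 bounds the expectation of each $D$ term by $O(p\log n)\,\mathrm{dist}(x,y)$. The last term has expectation at most $12\,\mathrm{dist}(x,y)$. Finally, $4<2\,\mathrm{dist}(x,y)$. ∎

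### 4.3 Proof of Theorem 4.3: MPC Implementation

**MPC Model.** In each round, a machine stores, sends and receives $O(s)$ words. Sorting and segmented prefix sums or minima of $N$ records take $O(\log_sN)$ rounds and $\tilde O(N)$ total space, with high probability [GSZ11]. Batched table lookups reduce to these operations. Our records have polylogarithmic size, which affects the number of rounds by only a constant factor.

**Projection.** Let $k=\lceil2\log_2n\rceil+2$ and let $G$ be a $k\times d$ standard Gaussian matrix. Put
$$\psi(x)=Gx/k,\qquad\rho(x,y)=\|\psi(x)-\psi(y)\|_1,\qquad Z=\max_{x\ne y\in P}\frac{\|x-y\|_2}{\rho(x,y)}.$$
Then $\mathbb E\,\rho(x,y)^2\le\|x-y\|_2^2$. Bounding the Gaussian density by its maximum gives
$$\Pr\big[\rho(x,y)\le\epsilon\|x-y\|_2\big]\le(2\pi)^{-k/2}(2k\epsilon)^k/k!\le(3\epsilon)^k.$$
Hence $\Pr[Z\ge6u]\le n^2(2u)^{-k}\le u^{-4}$ for $u\ge1$, and so $\mathbb E\,Z^2\le72$. By Cauchy–Schwarz,
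$$\mathbb E[Z\rho(x,y)]\le9\|x-y\|_2.\tag{5}$$

**Routes from Random Cuts.** A *gap* is an interval between consecutive values of one coordinate of $\psi(P)$. Each gap rings at an independent exponential time whose rate is its length. The gaps separating $x$ from $y$ have total rate $\rho(x,y)$. Let $\tau(x,y)$ be the first time one of them rings, and let $\tau(x,x)=\infty$.

The cells $C_t(x)=\{z\in P:\tau(x,z)>t\}$ partition $P$ and shrink as $t$ grows. Give the points independent uniform ranks $\pi(z)\in[0,1]$, and let $a_t(x)$ be the point of smallest rank in $C_t(x)$.

The route of $x$ is the sequence of distinct values of $a_t(x)$ for $t\ge0$, each serving as its own anchor. It starts at the point of smallest rank in $P$ and ends at $x$, so it is complete.

**Lemma 4.7.** *With high probability all routes have length $O(\log n)$. On these routes, Algorithm 1 has distortion at most $80H_n$.*

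*Proof.* Let $N_x$ be the length of the route of $x$. Fix $G$ and the ringing times, and list $P$ by decreasing $\tau(x,\cdot)$, breaking ties independently of $\pi$. Every $C_t(x)$ is a prefix of this list. So $N_x$ is at most the number of prefix minima of $\pi$, which is a sum of independent Bernoulli variables with means $1,1/2,\dots,1/n$. This gives the first claim, and also $\mathbb E[N_x\mid G]\le H_n$.

Now condition on $G$ and $\pi$. The set of gaps that have rung is a finite Markov chain. The point $a_t(x)$ changes exactly when a gap separating it from $x$ rings. None of these gaps has rung by time $t$, so the rate of change is $\rho(x,a_t(x))$. The expected number of changes is the expected integral of the rate:
$$\int_0^\infty\mathbb E\,\rho(x,a_t(x))\,dt=\mathbb E\,N_x-1.$$

Fix $y\ne x$, and let $a^*$ be the value of $a_t(x)$ just before time $\tau(x,y)$. The cells of $x$ and $y$ coincide before this time and are disjoint afterwards. So $a^*$ is the last node of the longest common prefix of their routes. While $x$ and $y$ are together, they separate at rate $\rho(x,y)$. Therefore
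$$\mathbb E\,\rho(x,a^*)=\rho(x,y)\int_0^\infty\mathbb E\big[\mathbf 1[\tau(x,y)>t]\,\rho(x,a_t(x))\big]\,dt\le\rho(x,y)\,\mathbb E\,N_x.$$

Average over $\pi$, and use $\|x-a^*\|_2\le Z\rho(x,a^*)$. Averaging over $G$ with (5) then gives $\mathbb E\|x-a^*\|_2\le9H_n\|x-y\|_2$. The common prefix has expected length at most $H_n$. Lemma 3.1 now gives distortion $8H_n+72H_n$. ∎

**Two Array Operations.** Given an array of length at most $n$, copy each entry to its $O(\log n)$ dyadic blocks and compute prefix and suffix minima in every block. This supports two operations.

- *Range minima.* The minimum between two positions is determined by the $O(\log n)$ values stored with them. Indeed, the range consists of a suffix and a prefix of the two halves of the smallest block containing it.
- *Nearest small entries.* We can answer $O(n)$ queries for the nearest entry below a threshold, to the left or right of a position. Each query range splits into $O(\log n)$ blocks. The prefix or suffix minima of a block are monotone, so all these searches reduce to sorting the queries together with the minima.

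**Computing the Routes.**

1. Compute $\psi(P)$, sort each coordinate, and draw the ringing times. Give each point the range-minimum data of its adjacent gaps, $O(k\log n)$ words in total. The data of $x$ and $y$ now determine $\tau(x,y)$ and the gap that attains it.

2. Write $x\prec y$ if $x$ is on the lower side of that gap. This is the lexicographic order of the strings that record a point's side of every gap, in order of ringing. Sort $P$ as $x_1\prec\dots\prec x_n$, and let $B_j=\tau(x_j,x_{j+1})$. Then $\tau(x_i,x_{i'})=\min_{i\le j<i'}B_j$ for $i<i'$.

3. For each $z\in P$ compute $\theta(z)=\max\{\tau(z,z'):\pi(z')<\pi(z)\}$, with $\max\emptyset=0$. By step 2, the maximum is attained at the nearest point of smaller rank on the left or on the right.

4. We have $z=a_t(x)$ exactly when $\theta(z)\le t<\tau(x,z)$. So $z$ is on the route of $x$ exactly when $\tau(x,z)>\theta(z)$. These points $x$ form an interval around $z$, delimited by the nearest entries $B_j\le\theta(z)$. Find these intervals, and expand them into pairs $(x,z)$ by prefix sums.

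5. Compute $\|x-z\|_2$ for all these pairs, and sort them by $x$ and then by $\pi(z)$. This lists every route in order. Broadcast $\beta$ and compute the labels locally.

With high probability there are $O(n\log n)$ pairs. The projection and the distances are sums over $O(nd\log n)$ scalar records. Altogether we use a constant number of sorting and prefix operations on $\tilde O(nd)$ words. ∎

## 5 A Lower Bound for Leaf Operations

**Theorem 5.1.** *Suppose an algorithm maintains a dominating 2-HST under at most $n$ insertions of Euclidean points, and each update changes the tree only by at most $\sqrt n$ leaf operations. Then its distortion is $\alpha=\Omega(\log^{3/2}n/\sqrt{\log\log n})$, even for dimension $O(\log n)$ and aspect ratio $\mathrm{poly}(n)$.*

*Proof.* Assume that $n$ is large and $\alpha\le\log^2n$. Let
$$K=\lceil\log^3n\rceil,\qquad J=\lfloor\log_Kn\rfloor,\qquad d=\lfloor J/20\rfloor,\qquad\sigma_j=K^{-j}.$$
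Draw $z$ uniformly from $[0,1)^d$, and let $z_j$ be $z$ rounded down to $\sigma_j\mathbb Z^d$. Phase $j=2,\dots,J$ presents, in lexicographic order, the new *sites* of
$$X_j=z_{j-2}+\sigma_{j+1}\{0,1,\dots,2K^3\}^d.$$
There are at most $n^{1/3}$ sites, and their distances lie in $[n^{-2},n]$. To present a site, we insert $\lfloor\sqrt n\rfloor+1$ equally spaced copies of it, including the site itself, on a segment of length $n^{-10}$.

**Distances Between Sites Are Irrevocable.** Say that the algorithm *fails* when two copies of one site have tree distance at least $n^{-2}$ after some update. Fix $z$. By Markov's inequality and a union bound over pairs and times, the failure probability is at most $n^3\cdot\alpha n^{-8}\le n^{-4}$.

Before a failure, the ultrametric inequality gives all pairs of copies of two fully inserted sites the same tree distance. An update leaves one copy of each site untouched, so it cannot change this distance.

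Let $U(x,y)$ be this distance, capped at $n$. From the first failure on, place each newly completed site at $U$-distance $n$ from all other sites. Then $U$ is a dominating ultrametric on the sites. Its restriction to $X_j$ depends only on $z_{j-2}$ and the algorithm's coins. For every $z$,
$$\mathbb E\,U(x,y)\le\alpha\|x-y\|_2+n^{-3}\le2\alpha\|x-y\|_2\qquad(x\ne y).\tag{6}$$

**A Potential.** Let $U_j=(U-\sqrt d\,\sigma_j)_+$, which satisfies the triangle inequality. Let $e$ be an independent, uniformly random standard basis vector, and put
$$\Phi_j=\mathbb E\,U_j(z_{j+1},\,z_{j+1}+\sigma_je)/\sigma_j.$$
Then $0\le\Phi_j\le2\alpha$. Fix $2\le j<J$, and write $y=z_{j+2}$ and $\sigma=\sigma_{j+1}$.

Replacing $z_{j+1}$ by $y$ moves both endpoints by at most $\sqrt d\,\sigma$. By (6), this changes $\Phi_j$ by at most $4\alpha\sqrt d/K$.

Next, split the segment from $y$ to $y+\sigma_je$ into $K$ steps of length $\sigma$, and condition on $z_{j-1}$ and $e$. The starting point of each step is within total variation distance $1/K$ of $y$. The expected $U_j$-length of a step is a function of its starting point alone, and by (6) it is at most $2\alpha\sigma$. The triangle inequality therefore gives
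$$\Phi_j\le\mathbb E\,U_j(y,y+\sigma e)/\sigma+6\alpha\sqrt d/K.\tag{7}$$

**Each Phase Increases the Potential.** Fix $r\in[\sqrt d\,\sigma,\,K\sqrt d\,\sigma]$. Condition on the coins, on $z_{j-1}$, and on $z_{j+2}-z_{j+1}$. Then $y$ is uniform on a grid with spacing $\sigma$ and $K^2$ points per side. The relation $U\le r$ is a fixed partition of this grid into parts of diameter at most $r$.

Let $N$ be the size of the maximal run of consecutive grid points in direction $e$ that contains $y$ and stays in its part. Within a run, the coordinate in direction $e$ has variance $\sigma^2(N^2-1)/12$. Within a part, the $d$ coordinate variances sum to at most $r^2$. Runs refine parts, so
$$d\sigma^2\,\mathbb E[N^2-1]/12\le r^2,\qquad\text{and hence}\qquad\mathbb E\,N^2\le13r^2/(d\sigma^2).$$

The point $y$ is last in its run with probability $\mathbb E[1/N]\ge(\mathbb E\,N^2)^{-1/2}\ge\sqrt d\,\sigma/(4r)$. It is last on its grid line with probability $K^{-2}\le\sqrt d\,\sigma/(8r)$. Thus
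$$\Pr[U(y,y+\sigma e)>r]\ge\sqrt d\,\sigma/(8r).$$

Finally, $U_{j+1}-U_j=\int_{\sqrt d\sigma}^{K\sqrt d\sigma}\mathbf 1[U>r]\,dr$. Integrating the last bound and using (7), we get
$$\Phi_{j+1}\ge\Phi_j+\sqrt d\,\Big(\frac{\ln K}{8}-\frac{6\alpha}{K}\Big).$$
Since $\alpha/K=o(1)$, summing over $j$ gives $2\alpha\ge\Phi_J=\Omega(\sqrt d\log n)$. The theorem follows from $d=\Theta(\log n/\log\log n)$. ∎

## 6 Applications: Faster Dynamic Algorithms in High Dimension

We use the following results of [GJK+26, Section 5]. On a 2-HST with polylogarithmically many levels, each object below can be maintained optimally for the tree metric, in $\tilde O(1)$ amortized time per leaf operation:

- a $k$-median solution, with $\tilde O(1)$-time queries for the center of a point;
- a minimum-cost perfect matching, bipartite or general;
- the cost of a minimum-cost transport with integer supplies and demands.

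For matching and transport, the input points are updated in pairs that keep the instance feasible.

**Corollary 6.1.** *Fix $1\le p<\infty$, and consider points in $\ell_p^d$ with aspect ratio $\mathrm{poly}(n)$. For each problem above, an expected $O(\log n)$-approximation can be maintained in $\tilde O(d)$ amortized update time.*

*Proof.* Run the algorithm of Theorem 4.1, storing levels $0,\dots,m+1$ explicitly and relocating the affected points one at a time. Pass the resulting leaf operations, amortized $O(\log n)$ per update, to the tree algorithm.

By domination, the true cost of an optimal tree solution is at most its tree cost. This in turn is at most the tree cost of a fixed optimal solution for $\ell_p^d$. The latter has expectation $O(\log n)$ times the optimum. ∎
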